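# A short proof of the jet-bundle description of branched projective structures, with a correction in genus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Dumitrescu and Gupta identify the projective structures on a compact Riemann surface with $d$ prescribed simple branch points with certain logarithmic connections on a fixed jet bundle. They conclude that these structures form a subset of codimension $d$ in an affine space of dimension $3g-3+d$. We give a short, self-contained proof, based on writing down the connection matrix. For $g\ge2$ we show that the subset is nonempty and that every component has codimension $d$. For $g=1$ the stated codimension is incorrect, and we prove that it is $d-1$.

## 1. The theorem

Let $X$ be a compact connected Riemann surface of genus $g\ge1$, with canonical bundle $K$. Let $S=x_1+\dots+x_d$ be a reduced divisor, where $d>0$ is even and $d\ne 2g-2$.

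A *branched projective structure* with divisor $S$ is a maximal atlas of local holomorphic maps to $\mathbb P^1$ that have ramification divisor $S$ and differ on overlaps by Möbius transformations. Let $\mathcal P_S$ be the set of these structures.

Fix a line bundle $Q$ and an isomorphism $Q^2\otimes K=\mathcal O(S)$. The first jet bundle $J=J^1(Q)$ lies in an exact sequence
$$0\longrightarrow N=Q\otimes K\longrightarrow J\xrightarrow{\ \pi\ }Q\longrightarrow0 .$$
Write $ju$ for the 1-jet of a local section $u$ of $Q$. Write $\sigma$ for the section $1$ of $\det J=\mathcal O(S)$, and $G$ for the group of automorphisms of $J$ of determinant $1$.

Let $\mathcal C$ be the set of logarithmic connections $\nabla:J\to J\otimes K(S)$ such that:

- $\sigma$ is flat for the induced connection on $\det J$;
- at each $x\in S$, the residue $R$ has eigenvalues $0$ and $-1$, and its $(-1)$-eigenline is $N_x$.

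Call $\nabla\in\mathcal C$ *special* if every local flat section $y$ on $X\setminus S$ is a jet, that is, $y=j\pi y$. This is [BDG, Definition 7.2]: the homomorphism required to vanish there sends a flat section $y$ to $y-j\pi y$. Let $\mathcal C^0$ be the set of special connections.

Finally, let $\nabla\in\mathcal C$ and $x\in S$. If $s$ is a local holomorphic section with $s(x)\in\ker R$, then $\nabla s$ is holomorphic at $x$. Taking the $N_x$-component of $(\nabla s)(x)$ in the decomposition $J_x=\ker R\oplus N_x$ defines
$$\rho_x(\nabla):\ker R\to N_x\otimes K_x .$$
This is well defined. Indeed, if $z$ is a coordinate centred at $x$, replacing $s$ by $s+zr$ adds $(1+R)r(x)\,dz$, and $(1+R)r(x)\in\ker R$.

**Theorem.**

**(A)** $\mathcal C^0$ is a nonempty affine space over $H^0(X,K^2(S))$, of dimension $3g-3+d$.

**(B)** There is a canonical bijection
$$\mathcal P_S\cong\{\nabla\in\mathcal C^0:\rho_x(\nabla)=0\text{ for all }x\in S\}.$$
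The condition $\rho_x(\nabla)=0$ holds exactly when the local monodromy at $x$ is trivial.

**(C)** $\mathcal P_S$ is a closed algebraic subset of $\mathcal C^0$. If $g\ge2$, it is nonempty and every irreducible component has codimension $d$.

**(D)** $G$ preserves $\mathcal C$, and each orbit contains exactly one special connection. Hence
$$\mathcal P_S\cong\{\nabla\in\mathcal C:\rho_x(\nabla)=0\text{ for all }x\in S\}/G .$$

**(E)** If $g=1$, then $\dim\mathcal P_S=1$, so $\mathcal P_S$ has codimension $d-1$.

Parts (A)–(D) give the main results of [BDG] (Theorems 1.2 and 5.1, Corollaries 7.4 and 7.5), with one exception. That paper asserts codimension $d$ for $g=1$ as well, and (E) shows that this is false for every admissible $S$.

## 2. Previous work and what is new

There are two established approaches.

**The Schwarzian approach** goes back to Mandelbaum [M]. It compares a branched structure with a background projective structure through the Schwarzian derivative, and then applies Fuchs's local theory at the resulting double poles. Gallo, Kapovich and Marden [GKM, §11.2] review it and record the generic dimension $3g-3$. Billon [Bi] gives a modern treatment, which also uses Fuchs's theory. This is the shortest earlier route I know to an embedding of $\mathcal P_S$ in an affine space. It does not by itself give the statements about $J$.

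**The jet-bundle approach** is that of [BDG], developed further in [BD, BDH]. It builds a flat $\mathbb P^1$-bundle, lifts it to a vector bundle and modifies that bundle along $S$. It then uses an existence criterion for connections with prescribed residues, Atiyah's theorem on endomorphisms of indecomposable bundles, and the iterated jet bundle $J^1(J^1(Q))$. The codimension is inferred by counting equations [BDG, Remark 7.6], without a proof that they are independent.

**In genus one**, $\mathcal P_S$ is the log-free locus of a generalized Lamé equation with all weights $1/2$. For $d=2$ it appears in the work of Chen, Kuo and Lin [CKL]. In 2026, Chou, Wang and Wu [CWW] proved a conjecture of Wang by showing that such loci are reduced curves without isolated points. Their theorem implies (E), although I have not seen the conflict with [BDG] pointed out.

**What is new is the proof.** It works on $J$ from the start and replaces the earlier tools as follows.

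| Task | Earlier tools | Here |
|---|---|---|
| Charts $\leftrightarrow$ connections | Schwarzian calculus, or lifted and modified $\mathbb P^1$-bundles | the identity $ju\wedge jv=\sigma$ |
| The affine space | a background structure, or an existence criterion for connections | one free matrix entry |
| Branch points | Fuchs's theory, or the residue–monodromy relation | one explicit change of frame |
| Codimension | a count of equations | a look at infinity |
| Normal form | indecomposability and iterated jets | the map $y\mapsto j\pi y$ |

Section 4 also gives a direct proof of (E) by the implicit function theorem.

The individual devices have precedents. The square root in Step 3 and the condition $b=a^2$ in Step 2 are classical. The change of frame is the usual shearing transformation, the local form of the modification in [BDG]. Gluing by a vanishing $H^1$ is Gunning's argument for projective connections [Gu]. Eremenko and Tarasov [ET] examine the no-logarithm equations at infinity for Fuchsian equations on the sphere. The functions in Section 4 are of the Hermite–Halphen type used in [CWW].

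Besides basic complex analysis and nonsingular linear differential equations, we use two standard facts.

- **Riemann–Roch.** If $L$ is a line bundle with $\deg L>2g-2$, then $H^1(X,L)=0$ and $h^0(L)=\deg L+1-g$.
- **The projective dimension theorem** [Ha, Theorem I.7.2]. An irreducible projective variety of dimension $m\ge1$ meets every hypersurface, and every component of the intersection has dimension at least $m-1$.

## 3. Proof of (A)–(D)

### The connection matrix

On a small disc, choose a coordinate $z$ and a frame of $Q$. Sections of $J$ become column vectors $(y_1,y_2)$, with
$$\pi y=y_1,\qquad ju=(u,u'),\qquad ju\wedge jv=uv'-vu'.$$
The section $\sigma$ becomes a function $h$. After rescaling the frame by the square root of a unit, we may assume that $h=1$ on discs missing $S$, and that $h=z$ on discs centred at a point of $S$.

Write $\nabla y=(y'-Ay)\,dz$, so that $R=-\operatorname{Res}A$. The section $\sigma$ is flat exactly when $\operatorname{tr}A=h'/h$. Given this, the residue condition says exactly that the first row of $R$ vanishes. So the connections in $\mathcal C$ are those with local matrices
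$$A=\begin{pmatrix}\alpha&\beta\\ q&h'/h-\alpha\end{pmatrix},\qquad \alpha,\ \beta,\ hq\ \text{ holomorphic}.\tag{1}$$
Flat sections satisfy $y_1'=\alpha y_1+\beta y_2$. They are all jets exactly when $(\alpha,\beta)=(0,1)$. So the special connections are those with local matrices
$$A=\begin{pmatrix}0&1\\ q&h'/h\end{pmatrix},\qquad hq\ \text{ holomorphic}.\tag{2}$$

### Step 1. The affine space

By (2), special connections exist on each disc. They form an affine space there over the sections of
$$\operatorname{Hom}(J/N,N)\otimes K(S)=K^2(S).$$
Choose one on each disc of a cover. Their differences form a 1-cocycle in $K^2(S)$. Since $\deg K^2(S)=4g-4+d>2g-2$, this cocycle is a coboundary, so the local choices can be corrected to glue. Riemann–Roch gives $h^0(K^2(S))=3g-3+d$. This proves (A).

### Step 2. A branch point

Let $\nabla$ be special near $x\in S$, and write $q=a/z+b+O(z)$.

**Lemma.** *The following are equivalent.*

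1. $\rho_x(\nabla)=0$.
2. $b=a^2$.
3. *Near $x$ there are holomorphic $u,v$, with $u(0)\neq0$, such that $ju,jv$ are flat and $ju\wedge jv=\sigma$.*
4. *The local monodromy at $x$ is trivial.*

*Proof.* Put $s_1=(1,-a)$ and $s_2=(0,z)$. Then $s_1(0)$ spans $\ker R$, and $s_1\wedge s_2=\sigma$. From (2),
$$\nabla s_1=(as_1-cs_2)\,dz,\qquad \nabla s_2=(-zs_1-as_2)\,dz,\qquad\text{where } c=\frac{q-a/z-a^2}{z}.$$
The $N_x$-component of $(\nabla s_1)(0)$ is $(0,a^2-b)\,dz$. This gives 1 ⇔ 2.

A section $w_1s_1+w_2s_2$ is flat exactly when
$$w'=\begin{pmatrix}-a&z\\ c&a\end{pmatrix}w.\tag{3}$$

If $b=a^2$, the matrix in (3) is holomorphic and traceless. The solutions with initial values $(1,0)$ and $(0,1)$ at $z=0$ therefore have determinant $1$. They give holomorphic flat sections $ju,jv$ with $u(0)=1$ and $ju\wedge jv=\sigma$. Thus 2 ⇒ 3, and 3 ⇒ 4 is clear.

On the circle $z=re^{i\theta}$, system (3) reads
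$$\frac{dw}{d\theta}=i\,(B+O(r))\,w,\qquad B=\begin{pmatrix}0&0\\ b-a^2&0\end{pmatrix}.$$
As $r\to0$, its monodromy matrix tends to $e^{2\pi iB}=I+2\pi iB$. If the monodromy is trivial, then $B=0$. Thus 4 ⇒ 2. ∎

### Step 3. The bijection

Let $\nabla\in\mathcal C^0$ have all $\rho_x(\nabla)=0$. Near every point there are holomorphic flat sections $ju,jv$ with $u$ nowhere zero and $ju\wedge jv=\sigma$. At points of $S$ this is the Lemma, and elsewhere it is the existence theorem for linear differential equations.

The function $f=v/u$ satisfies $f'=h/u^2$, so its ramification divisor is $S$. Changing the basis of flat sections changes $f$ by a Möbius transformation. These functions therefore define an element of $\mathcal P_S$.

Conversely, take an element of $\mathcal P_S$ and a finite-valued chart $f$ on a small disc. Since $h/f'$ is a holomorphic unit, the conditions
$$v/u=f,\qquad ju\wedge jv=\sigma\tag{4}$$
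have a holomorphic solution, unique up to a common sign:
$$u=\sqrt{h/f'},\qquad v=fu.$$
There is a unique meromorphic connection for which $ju$ and $jv$ are flat. Its matrix is $Y'Y^{-1}$, where $Y$ has columns $ju,jv$. This matrix has first row $(0,1)$. Since $\det Y=h$, it has trace $h'/h$ and becomes holomorphic on multiplication by $h$. So it has the form (2), and $\rho_x=0$ by the Lemma.

A Möbius change of $f$ is induced by a matrix in $\mathrm{SL}_2(\mathbb C)$ acting on $(u,v)$, and such a matrix preserves $ju\wedge jv$. By the uniqueness in (4), the connection does not depend on the chart. The local connections therefore glue.

Both constructions are characterized by (4), so they are mutually inverse. This proves (B).

### Step 4. The codimension

Let $a_i,b_i$ be the coefficients $a,b$ at $x_i$, in fixed coordinates and frames. They are affine functions on $\mathcal C^0$, and
$$\mathcal P_S=\{a_1^2=b_1,\ \dots,\ a_d^2=b_d\}.$$

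Complete $\mathcal C^0$ to $\mathbb P^{3g-3+d}$ by adding the hyperplane $H=\mathbb P H^0(X,K^2(S))$. Let $Z$ be the zero set of the $d$ homogenized equations, so that $\mathcal P_S=Z\setminus H$.

On $H$, the $i$-th equation says that the linear part of $a_i$ vanishes. This means that the quadratic differential has no pole at $x_i$. Hence, as sets,
$$Z\cap H=\mathbb P H^0(X,K^2).\tag{5}$$

Let $g\ge2$. By the dimension theorem, $Z$ is nonempty and each component has dimension at least $3g-3$. By (5), $\dim(Z\cap H)=3g-4$. So no component lies in $H$, and by the dimension theorem none has dimension greater than $3g-3$. This proves (C).

### Step 5. The normal form

We first note that *every homomorphism $\varphi:J\to N$ vanishes on $N$.* Otherwise $\varphi|_N$ is a nonzero constant, which we may take to be $1$. Then $\varphi\circ j$ is a holomorphic connection on $Q$. The residue theorem, applied to the logarithmic derivative of a nonzero meromorphic section, gives $\deg Q=0$. But $\deg Q=d/2-g+1\ne0$.

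*The action.* Let $U\in G$, and choose a nonzero holomorphic 1-form $\omega$. The homomorphism $y\mapsto\pi(Uy)\otimes\omega$ maps $J$ to $N$, so it vanishes on $N$. Thus $U$ preserves $N$, and hence preserves $\mathcal C$. It acts on $Q=J/N$ by a constant $\kappa$.

*Existence.* Let $\nabla\in\mathcal C$. Define an endomorphism $T$ of $J$ over $X\setminus S$ by setting $Ty=j\pi y$ on flat sections. By (1),
$$T=\begin{pmatrix}1&0\\ \alpha&\beta\end{pmatrix},$$
so $T$ extends holomorphically to $X$. Since $T-1$ maps $J$ to $N$, it vanishes on $N$. So $\beta=1$ and $T\in G$. The flat sections of $T\nabla T^{-1}$ are the jets $j\pi y$, so this connection is special.

*Uniqueness.* Suppose that $\nabla$ and $U\nabla U^{-1}$ are both special. For every $\nabla$-flat section $y$,
$$Uy=j\pi Uy=\kappa\, j\pi y=\kappa y.$$
So $U$ is a constant scalar, and the two connections coincide.

The vanishing of $\rho_x$ and the triviality of the local monodromy are both invariant under $G$. So (D) follows from (B), and the two conditions are equivalent on all of $\mathcal C$. ∎

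**Remark.** Two choices of $Q$, with their isomorphisms $Q^2\otimes K=\mathcal O(S)$, are locally isomorphic, uniquely up to sign. Since $-1$ acts trivially on connections, the affine space $\mathcal C^0$ and its subset $\mathcal P_S$ depend only on $(X,S)$. The hypothesis $d\ne2g-2$ was used only in Step 5.

## 4. Genus one: proof of (E)

Let $X=\mathbb C/\Lambda$. Now $\dim\mathcal C^0=d$ and $h^0(K^2)=1$. By (5), $Z\cap H$ is a single point, so $\dim\mathcal P_S\le1$. Since $\mathcal P_S$ is algebraic, it remains to show that it is infinite.

Lift the $x_i$ to $\mathbb C$. As $d$ is even, we can choose signs $\varepsilon_i=\pm1$ with $\sum\varepsilon_i=0$. Let $\zeta(z)=1/z+O(z^3)$ be the Weierstrass zeta function. For small $t\neq0$ and $c\in\mathbb C^d$ near $\varepsilon$, put
$$F(z)=\frac1t+\sum_{k=1}^d\varepsilon_k\,\zeta(z-x_k-tc_k).$$
This function is elliptic because $\sum\varepsilon_k=0$. It has exactly $d$ poles on $X$, all simple and with residues $\pm1$.

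The $d$ functions
$$tF(x_i)=1-\varepsilon_i/c_i+O(t)$$
extend holomorphically to a neighbourhood of $(t,c)=(0,\varepsilon)$. They vanish at that point, and their Jacobian in $c$ there is the invertible matrix $\operatorname{diag}(\varepsilon_i)$. The implicit function theorem gives $c(t)$, with $c(0)=\varepsilon$, such that $F(x_i)=0$ for all $i$ and all small $t\ne0$.

An elliptic function has as many zeros as poles. So, for $c=c(t)$, the zero divisor of $F$ is exactly $S$.

Put $f=\exp\int F\,dz$. This is meromorphic on $\mathbb C$, and translations by $\Lambda$ multiply it by constants. At a pole of $F$ it has a simple zero or pole, so it is unramified there. Elsewhere $f$ is finite and nonzero, and $f'=fF$. Thus $f$ defines a structure $P_t\in\mathcal P_S$.

To see that these structures are infinite in number, we compute $a_1(P_t)$ in the coordinate $z-x_1$. The flat section $ju$ takes its value at $x_1$ in $\ker R$, so $a_1=-u'(x_1)/u(x_1)$. Also $u^2=(z-x_1)/(fF)$ and $f'(x_1)=0$. Therefore
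$$a_1(P_t)=\frac{F''(x_1)}{4F'(x_1)}
=\frac{-2\varepsilon_1(tc_1)^{-3}+O(1)}{-4\varepsilon_1(tc_1)^{-2}+O(1)}
\sim\frac{\varepsilon_1}{2t}\qquad(t\to0).$$
So $a_1$ is unbounded on $\mathcal P_S$, and $\mathcal P_S$ is infinite. This proves (E). ∎

**Example.** Let $g=1$ and $d=2$. An elliptic function with at most one simple pole is constant, so $(a_1,b_1)$ are affine coordinates on the plane $\mathcal C^0$. The set $\mathcal P_S$ is an infinite algebraic subset of the parabola $b_1=a_1^2$, so it is the whole parabola. It has codimension $1$ at every point. Thus the weaker wording "codimension $d$ at a generic point" in the abstract of [BDG] also requires $g\ge2$.
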